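\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\E}{{\cal E}}
\newcommand{\F}{{\cal F}}
\newcommand{\K}{{\cal K}}
\newcommand{\C}{{\bf C}}
\newcommand{\N}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\mathop{\rm Hom}}
\newcommand{\Rp}{\mathop{\rm Re}}
\newcommand{\Pf}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\begin{document}
\title{Holomorphic Krein representations of CCR algebras with several degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Krein * representations of the CCR algebra on entire functions of $M<\infty$ variables which are regular under the gauge torus. No spectral condition is imposed and null subrepresentations are allowed. Each such representation lies in the completion of a module of Gaussian integrals over twisted cycles. An irreducible representation in which $r$ number operators have two sided spectrum occurs at most $2^r$ times, and this is the only obstruction to a holomorphic realization. For a given realization the multiplicity is a twisted Betti number of a quadric, with a closed formula outside explicit resonances. We also determine the cases in which the Krein completion, with a bounded gauge group, consists of entire functions.
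\end{abstract}

\noindent Keywords: CCR algebra, Entire functions, Krein spaces, Weight modules

\noindent MSC: 46C20, 81R05, 32A15, 33C70

\section{Introduction}

Bargmann's realization of the canonical commutation relations on entire functions \cite{Ba} is a basic tool of the Hilbert space theory. Covariant gauges and Pauli--Villars regulators call for indefinite inner products, and then uniqueness is lost. Mnatsakanova, Morchio, Strocchi and Vernov \cite{M1} showed that one oscillator has three kinds of regular irreducible Krein representations: Fock, anti-Fock, and a family with two sided spectrum of the number operator. The anti-Fock case is studied further in \cite{AMV}.

In \cite{M2} the same authors classified the representations on entire functions. Their main result, Theorem 1, concerns one degree of freedom and excludes null subrepresentations. It gives the Bargmann case and the Schroedinger case, the latter with multiplicity at most two. For $M$ degrees of freedom they impose a spectral condition, which leaves only the vacuum representation. For the general case they propose regularity under $M$ circle groups, and indicate that it leads to products of one dimensional cases.

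Here this general case is solved, for all finite $M$ and with null subrepresentations included. The spaces of functions turn out not to be products in general, and neither are the multiplicities. The steps are as follows: {\em i)} a realization by holomorphic operators is encoded in a Lagrangian subspace $\Lambda$ (Sect.~1); {\em ii)} all joint eigenfunctions of the number operators are obtained as Gaussian integrals, and the multiplicity of each irreducible module is computed (Sect.~2), with the nonresonant value
$$\sum_I(-1)^{\dim(\Lambda\cap\Lambda_I)},$$
where $\Lambda_I$ runs over the coordinate Lagrangians attached to the module; {\em iii)} the Krein representations are reduced to finite dimensional data, and those which admit a holomorphic realization are characterized (Theorem 1); {\em iv)} the completions made of entire functions are found (Theorem 2).

One hypothesis has to be made explicit. The proof in \cite{M2} identifies the Fourier components of a vector computed in the function topology with those computed in the Krein topology. We assume that this is legitimate, and show by an example that otherwise the converse part of \cite[Theorem 1]{M2} fails. We do not treat $M=\infty$, or regularity under a single circle when $M>1$, so Theorem 2 of \cite{M2} is not superseded.

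Several ingredients come from earlier work. Abstract weight modules are described in \cite{BBF,GS}, and their invariant forms in rank one in \cite{Ha}. Gaussian integrals with powers of linear functions were studied by Aomoto \cite{Ao}. Our Proposition 3 is an elementary homogeneous version of the duality with rapid decay cycles \cite{Hi}. The vanishing argument follows the method used for hyperplane arrangements in \cite{CDO}. Euler characteristics of quadrics in a torus are studied in algebraic statistics \cite{Am,Ol}, and no novelty is claimed for that computation. The Hilbert spaces occurring in Theorem 2 are known \cite{EM,Ch}; the new point there is that nothing else occurs.

\section{Holomorphic realizations and weight modules}

Let $\F$ be the space of entire functions on $\C^M$, with the topology $\tau$ of locally uniform convergence, and $\A$ the algebra generated by the $z_j$ and $\partial_j$. Let $\A_H$ be the * algebra with $[a_i,a_j]=0$, $[a_i,a_j^*]=\delta_{ij}$, and put $N_j=a_j^*a_j$. The gauge torus acts by
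$$\gamma^s(a_j)=e^{-is_j}a_j,\qquad \gamma^s(a_j^*)=e^{is_j}a_j^*,\qquad s\in({\bf R}/2\pi\Z)^M .$$
This covers the relations $[a_j,a_j^*]=\pm1$ as well, since exchanging $a_j$ with $a_j^*$ only reverses one circle.

The span $\Phi$ of the $a_j,a_j^*$ is symplectic under the commutator. A {\bf realization} is an algebra isomorphism $\sigma:\A_H\to\A$ mapping $\Phi$ onto the span of the $z_j,\partial_j$. It makes $\F$ an $\A_H$ module, and we usually omit $\sigma$. Consider the Lagrangian subspaces
$$\Lambda=\sigma^{-1}({\rm span}\{z_j\}),\qquad \Lambda_I={\rm span}\{a_i^*,\,a_j:\ i\in I,\ j\notin I\},$$
for $I\subseteq\{1,\dots,M\}$. We call $\sigma$ {\bf generic} if $\Lambda\cap\Lambda_I=0$ for all $I$.

Let ${\cal S}$ be the group of the maps $f(z)\mapsto e^{q(z)}f(gz)$, with $g\in GL(M,\C)$ and $q$ a quadratic form. A {\bf flip} in $j$ is the composition of $\sigma$ with the automorphism $a_j\mapsto a_j^*$, $a_j^*\mapsto-a_j$. It sends $N_j$ to $-N_j-1$, so it preserves invariant subspaces and joint eigenspaces and only relabels the eigenvalues.

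\begin{Proposition}
i) Realizations with the same $\Lambda$ are conjugate under ${\cal S}$.

ii) If $A$ is spanned by generators $a_j$ or $a_j^*$, at most one for each $j$, and $A\cap\Lambda=0$, then some $\Lambda_I\supseteq A$ satisfies $\Lambda\cap\Lambda_I=0$.

iii) If $\Lambda\cap\Lambda_I=0$, the flips in $I$ and an element of ${\cal S}$ bring $\sigma$ to the {\bf normal form}
\begin{equation}\label{nf}
a_j=\partial_j,\qquad a_j^*=z_j-\sum_kB_{jk}\partial_k,\qquad B=B^T .
\end{equation}
In the normal form, $\Lambda\cap\Lambda_{I'}$ is isomorphic to the kernel of the principal submatrix $B_{I'}$, for every $I'$.
\end{Proposition}

\Pf A linear automorphism of $\A$ preserving the span of the $z_j$ is a change of coordinates followed by $\partial_j\mapsto\partial_j+\partial_jq$. This gives i).

For ii), suppose that the index $j$ does not occur in $A$. If both $A+\C a_j$ and $A+\C a_j^*$ met $\Lambda$, then $\Lambda$ would contain $a_j+u$ and $a_j^*+u'$ with $u,u'\in A$, whose commutator is $1$. So $A$ can be enlarged, one index at a time.

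For iii), after the flips $\Lambda$ is transversal to $\Lambda_\emptyset$. Hence it consists of the vectors $\sum_j(t_ja_j^*+(Bt)_ja_j)$, $t\in\C^M$, with $B$ symmetric, and i) gives (\ref{nf}). Such a vector lies in $\Lambda_{I'}$ iff $t$ is supported in $I'$ and $B_{I'}t=0$. \qed

A {\bf weight module} $W$ is a direct sum of joint eigenspaces $W_\lambda$ of the $N_j$. The maps $a_j^*:W_\lambda\to W_{\lambda+e_j}$ and $a_j:W_{\lambda+e_j}\to W_\lambda$ have both products equal to $\lambda_j+1$, so they are bijective unless $\lambda_j=-1$. We consider weights in one coset $\theta+\Z^M$, with $\Rp\theta_j\in(-1,0]$, and put
$$Z=\{j:\theta_j=0\},\qquad r=M-|Z|,\qquad e_S=\sum_{j\in S}e_j .$$

We recall the following facts \cite{BBF,GS}. The irreducible modules are the $L_{\theta,S}$, $S\subseteq Z$. They are tensor products of anti-Fock modules for $j\in S$, Fock modules for $j\in Z\setminus S$, and two sided modules for $j\notin Z$. The module $L_{\theta,S}$ is freely generated by a vector of weight $\theta-e_S$ annihilated by
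$$A_S={\rm span}\{a_i^*,\,a_j:\ i\in S,\ j\in Z\setminus S\}.$$
The module $P_\lambda=\A_H/\sum_j\A_H(N_j-\lambda_j)$ has length $2^{M-r}$, each $L_{\theta,S}$ occurring once. All these modules have one dimensional weight spaces.

A Hermitian form, antilinear in its first argument, is {\bf invariant} if $\la g,Af\ra=\la A^*g,f\ra$ for $A\in\A_H$. Submodules and invariant forms are controlled by the $2^{M-r}$ spaces $W^S=W_{\theta-e_S}$, $S\subseteq Z$.

\begin{Proposition}
Let $\theta$ be real. The submodules of $W$ correspond to the families of subspaces of the $W^S$ which are stable under $a_j:W^S\to W^{S\cup j}$ and $a_j^*:W^{S\cup j}\to W^S$, $j\in Z\setminus S$. The invariant Hermitian forms correspond to the families of Hermitian forms $h_S$ on $W^S$ with
\begin{equation}\label{corner}
h_{S\cup j}(a_ju,v)=h_S(u,a_j^*v).
\end{equation}
The form is nondegenerate iff all the $h_S$ are.
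\end{Proposition}

\Pf Given $\lambda$, let $S=\{j\in Z:\lambda_j<0\}$, and let $b_\lambda$ be the monomial of least degree in the generators which maps $W^S$ to $W_\lambda$. It is a product of bijective steps, and $b_\lambda^*b_\lambda$ acts on $W^S$ as a real number $c_\lambda\ne0$. This gives the statement on submodules.

An invariant form must make different weight spaces orthogonal and satisfy $\la b_\lambda u,b_\lambda v\ra=c_\lambda h_S(u,v)$. Conversely, take this as a definition, and test the adjointness of $a_j,a_j^*$ between $W_\lambda$ and $W_{\lambda-e_j}$. If $\lambda_j\ne0$, one of $b_\lambda,b_{\lambda-e_j}$ is obtained from the other by one more step, which multiplies $c$ by $\lambda_j$, as required. If $\lambda_j=0$, the two monomials coincide and commute with $a_j,a_j^*$, and the condition is (\ref{corner}). \qed

\section{Regular modules of entire functions}

\begin{Definition}
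A nonzero submodule $V\subseteq\F$ is {\bf regular} if it carries a representation $U(s)$ of the gauge torus which implements $\gamma^s$, has $\tau$-continuous orbits, and satisfies, in the topology $\tau$,
\begin{equation}\label{reg}
\partial_{s_j}U(s)f=i(N_j-\theta_j)U(s)f,\qquad f\in V,
\end{equation}
for some $\theta\in\C^M$.
\end{Definition}

For $M=1$ this is the condition of \cite{M2}. Multiplying $U$ by a character we arrange $\Rp\theta_j\in(-1,0]$. Put
$$E_\lambda=\{f\in\F:\ N_jf=\lambda_jf\ \ \forall j\},\qquad \E_\theta=\bigoplus_{k\in\Z^M}E_{\theta+k}.$$
By (\ref{reg}) the orbits are smooth, so that, with $ds$ the normalized Haar measure,
\begin{equation}\label{four}
f=\sum_kf_k\ \ \mbox{in }\tau,\qquad f_k=\int e^{-ik\cdot s}U(s)f\,ds\in E_{\theta+k}.
\end{equation}
Since $a_j^*f_k=(a_j^*f)_{k+e_j}$ and $a_jf_k=(a_jf)_{k-e_j}$, the $f_k$ span a submodule $W(V)\subseteq\E_\theta$. It remains to find $\E_\theta$.

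We use the algebraic de Rham theorem in the following form. Let $Y$ be a smooth affine variety, $D$ a simple normal crossing divisor, and $\phi$ a product of complex powers of invertible regular functions. Let $\Omega^\bullet(Y,D)$ be the complex of the forms $\phi\,\omega$, with $\omega$ algebraic and with zero pull-back to each component of $D$. Let $H_n(Y,D;\phi)$ be the homology of the chains carrying a branch of $\phi$. Then {\em integration identifies $H_n(Y,D;\phi)$ with the dual of $H^n(\Omega^\bullet(Y,D))$, and these spaces are finite dimensional}. For $D=\emptyset$ this is \cite[II.6.2]{De}. The relative case follows from the exact sequence of restrictions to the intersections of the components of $D$.

Take $\sigma$ in the normal form (\ref{nf}) and $Q(t)=\frac12t\cdot Bt$. Given $\lambda\in\C^M$, let $J$ be the set of $j$ for which $\lambda_j$ is a negative integer, and put
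$$X=\{t\in\C^M:\ t_j\ne0\ \ \forall j\notin J\},\qquad \phi=\prod_{j\notin J}t_j^{-\lambda_j},$$
$$D=\{t\in X:\ t_j=0\mbox{ for some }j\in J\},\qquad F=\{t\in X:\ Q(t)=1\}.$$
A class $C\in H_M(X,D\cup F;\phi)$ has a boundary $c\in H_{M-1}(F,F\cap D;\phi)$. Let $\hat C$ be the chain $C$ prolonged by the rays $\{ut:\ t\in c,\ u\ge1\}$.

\begin{Proposition}
For all $B$ and $\lambda$, the formula
\begin{equation}\label{int}
f_C(z)=\int_{\hat C}e^{z\cdot t-Q(t)}\prod_jt_j^{-\lambda_j-1}\,dt_1\wedge\dots\wedge dt_M
\end{equation}
defines an isomorphism of $H_M(X,D\cup F;\phi)$ onto $E_\lambda$. Every formal power series solution of the equations $N_jf=\lambda_jf$ belongs to $E_\lambda$.
\end{Proposition}

\Pf {\em Formal solutions.} For $f=\sum c_\alpha z^\alpha/\alpha!$ the equations read
\begin{equation}\label{rec}
(\alpha_j-\lambda_j)\,c_\alpha=\sum_kB_{jk}\,c_{\alpha+e_j+e_k},\qquad\alpha\in\N^M .
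\end{equation}
Let $G=\{\alpha\in\Z^M:\ \alpha_j\ge\lambda_j+1\ \ \forall j\in J\}$, and take $n\in\N^M$ with $-n\in G$. The solutions of (\ref{rec}) on $-n+\N^M$ are the formal eigenfunctions of weight $\lambda+n$, and restriction to $\N^M$ is the operator $\prod a_j^{n_j}$. It is bijective, because none of $\lambda_j,\dots,\lambda_j+n_j-1$ equals $-1$. So every formal solution extends uniquely to a solution on $G$.

Write $\Omega^\bullet=\Omega^\bullet(X,D)$. The forms $\omega_\alpha=\prod t_j^{\alpha_j-\lambda_j-1}dt$, $\alpha\in G$, are a basis of $\Omega^M$, and their contractions with the fields $t_j\partial/\partial t_j$ span $\Omega^{M-1}$. Thus $c_\alpha=\ell(\omega_\alpha)$ identifies the formal solutions with the space ${\cal H}$ of linear functionals $\ell$ on $\Omega^M$ such that
\begin{equation}\label{H}
\ell(d\beta)=\ell(dQ\wedge\beta),\qquad\beta\in\Omega^{M-1}.
\end{equation}
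On the rays $e^{-Q}=e^{-u^2}$. Hence $f_C$ is entire and, by Stokes' theorem, $\ell_C(\omega)=\int_{\hat C}e^{-Q}\omega$ belongs to ${\cal H}$ and depends only on the class $C$. We must show that $C\mapsto\ell_C$ is bijective.

{\em Passage to $F$.} Grade $\Omega^\bullet$ by the eigenvalues of the Lie derivative along $\xi=\sum t_j\partial/\partial t_j$. Contraction with $\xi$ preserves $\Omega^\bullet$, so closed forms of nonzero degree are exact. Since $\xi Q=2Q$, the hypersurface $F$ is smooth and transversal to the strata of $D$. As $X$ is affine, restriction maps $\Omega^\bullet$ onto $\Omega^\bullet(F,F\cap D)$, and $\omega\mapsto\iota_\xi\omega|_F$ identifies $\Omega^M/(Q-1)\Omega^M$ with $\Omega^{M-1}(F,F\cap D)$.

For $\omega\in\Omega^M$ of degree $\nu$, eq.~(\ref{H}) with $\beta=\iota_\xi\omega$ gives
\begin{equation}\label{euler}
\ell(Q\omega)=\tfrac{\nu}{2}\,\ell(\omega).
\end{equation}
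Hence $2\ell(Q^n\omega)/\Gamma(\nu/2+n)$ is independent of $n$ as soon as $\Rp\nu+2n>0$. It defines a functional $\ell^F$ on $\Omega^{M-1}(F,F\cap D)$, characterized by
\begin{equation}\label{lF}
\ell(\omega)=\tfrac12\Gamma(\nu/2)\,\ell^F(\iota_\xi\omega|_F),\qquad\Rp\nu>0 .
\end{equation}
For $\beta\in\Omega^{M-1}$ of degree $\nu$ with $\Rp\nu>-2$, apply this to $dQ\wedge\beta$. We get
$$\ell^F(\beta|_F)=\ell(d\beta)/\Gamma(\nu/2+1).$$
Taking $\beta=d(Q^n\beta')$ with $n$ large, we see that $\ell^F$ vanishes on exact forms. So it is the integral over a class $c\in H_{M-1}(F,F\cap D;\phi)$. Taking $\beta$ closed of degree $0$, we see that the image of $c$ in $H_{M-1}(X,D;\phi)$ is zero. Therefore $c$ is the boundary of a class in $H_M(X,D\cup F;\phi)$.

Conversely, let $C$ have boundary $c$. If $\Rp\nu>0$, then
$$e^{-Q}\omega=d\big(g(Q)\,\iota_\xi\omega\big),\qquad g(x)=\int_0^1u^{\nu-1}e^{-u^2x}\,du .$$
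So $C$ contributes $g(1)\int_c\iota_\xi\omega$ to $\ell_C(\omega)$, and the rays contribute $\int_1^\infty u^{\nu-1}e^{-u^2}du\int_c\iota_\xi\omega$. Comparison with (\ref{lF}) gives $\ell_C^F=\int_c$.

{\em The kernel.} By the exact sequence of the triple $(X,D\cup F,D)$, it remains to prove that $C\mapsto\ell_C$ maps $H_M(X,D;\phi)$ bijectively onto ${\cal H}_0=\{\ell:\ell^F=0\}$. An element of ${\cal H}_0$ vanishes in the degrees with positive real part. By (\ref{euler}) it is determined by its restriction to degree $0$, and by (\ref{H}) this restriction vanishes on exact forms. This gives an injection of ${\cal H}_0$ into $H^M(\Omega^\bullet)^*=H_M(X,D;\phi)$. For $C$ in the latter space and $\omega$ of degree $0$ we have $\ell_C(\omega)=\int_C\omega$, because $Q^n\omega$ is exact for $n\ge1$. So the injection sends $\ell_C$ to $C$, and the two maps are inverse to each other. \qed

We now compute the {\bf multiplicity} $m(L)=\dim\Hom(L,\F)$ of $L=L_{\theta,S}$. Put
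\begin{equation}\label{chi}
\chi(L)=\sum_{I\cap Z=S}(-1)^{\dim(\Lambda\cap\Lambda_I)} .
\end{equation}
For $w\in\Lambda_I$, let $\theta(w)$ be the sum of the $\theta_j$ for which $a_j^*$ occurs in $w$, minus the sum of those for which $a_j$ occurs. We call $L$ {\bf nonresonant} if $\theta(w)\notin\Z$ whenever $0\ne w\in\Lambda\cap\Lambda_I$ and $I\cap Z=S$. These notions are unaffected by flips.

\begin{Proposition}
If $\Lambda\cap A_S\ne0$, then $m(L)=0$. Suppose that $\Lambda\cap A_S=0$, and choose a normal form in which $A_S\subseteq\Lambda_\emptyset$, relabelling the weights accordingly. Let $B'$ be the principal submatrix of $B$ on the $r$ indices outside $Z$, and $F'=\{t\in(\C^*)^r:\ \frac12t\cdot B't=1\}$. Then:

i) $m(L)=1$ if $r=0$, and $m(L)=\dim H_{r-1}(F';t^{-\theta})$ if $r>0$;

ii) $m(L)=\chi(L)$ if $L$ is nonresonant;

iii) in all cases $\chi(L)\le m(L)\le2^r$.

\noindent For generic $\sigma$ one has $m(L)=2^r$ for all $L$ and $\dim E_\lambda=2^M$ for all $\lambda$.
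\end{Proposition}

\Pf The space $\Hom(L,\F)$ consists of the $f\in E_{\theta-e_S}$ annihilated by $A_S$. A nonzero element of $\Lambda$ acts injectively on $\F$, whence the first claim.

i) In the chosen normal form $f$ does not depend on the $z_j$, $j\in Z$, and in the other variables it solves the equations for $B'$. If $r>0$, Proposition 3 applies with $J=\emptyset$, and the twisted homology of $(\C^*)^r$ vanishes. This gives i). In ii) and in the lower bound we may therefore assume $Z=\emptyset$, and we drop the primes.

ii) The quadric $\{Q=1\}\cap\C^I$ has Euler characteristic $1-(-1)^{{\rm rank}B_I}$. By inclusion and exclusion, the Euler characteristic of $F$ is
$$\sum_I(-1)^{r-|I|}\big(1-(-1)^{{\rm rank}B_I}\big)=(-1)^{r-1}\chi(L).$$
So it suffices to show that the twisted cohomology of $F$ vanishes outside degree $r-1$. Above that degree it vanishes because $F$ is affine.

Let $T\subset{\bf P}^{r-1}$ be the coordinate torus. The variety $F$ is a double cover of $Y=T\setminus\{Q=0\}$. Its cohomology is therefore the sum of the cohomologies of two rank one local systems ${\cal L}$ on $Y$, each given in affine charts by $t^{-\theta}Q^c$ with $2c\equiv\sum\theta_j$ modulo $\Z$. Let $\iota:Y\to{\bf P}^{r-1}$ be the inclusion. We claim that $R\iota_*{\cal L}$ has zero stalk at each point $p\notin T$.

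It is enough to find a circle action on small neighbourhoods of $p$, preserving $Y$, along whose orbits ${\cal L}$ has monodromy different from $1$. Indeed, a full turn acts on cohomology both as the identity and as this scalar. Let $I$ be the support of $p$, and use coordinates $u=t-p$ in a chart $t_{i_0}=1$, $i_0\in I$. There are three cases.

If $Q(p)\ne0$, rotate one coordinate $u_j$ with $j\notin I$, and use $\theta_j\notin\Z$.

If $Q(p)=0$ and $B_Ip\ne0$, then $\sum_{i\in I}p_i(Bp)_i=0$, so $(Bp)_i\ne0$ for some $i\in I\setminus\{i_0\}$. Replace the coordinate $u_i$ by $Q$ and rotate $u_j$ as before.

If $B_Ip=0$, then $w=\sum_j(p_ja_j^*+(Bp)_ja_j)$ lies in $\Lambda\cap\Lambda_I$. Let $I_1=\{j:(Bp)_j\ne0\}$, and let $u'$ denote the coordinates outside $I_1$. With suitable linear forms $l_j$,
$$Q(p+u)=\sum_{j\in I_1}v_j+Q(u'),\qquad v_j=u_j\big((Bp)_j+l_j(u)\big).$$
The $(v,u')$ are local coordinates, and $v_j$ is $u_j$ times a unit. Rotate $v$ with weight $2$ and $u'$ with weight $1$. The exponent of the monodromy is
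$$2c-2\sum_{j\in I_1}\theta_j-\sum_{j\notin I\cup I_1}\theta_j\ \equiv\ \theta(w)\ \not\equiv\ 0\pmod\Z .$$

The claim follows, and it gives $H^n(Y,{\cal L})=H^n_c(T,R\iota_*{\cal L})$. Since $Y\to T$ is an affine open embedding, $R\iota_*{\cal L}[r-1]$ is perverse on $T$. A perverse sheaf on an affine variety has no compactly supported cohomology in negative degrees (Artin's theorem; see \cite[Sect.~5.2]{Di} for both facts). Hence $H^n(Y,{\cal L})=0$ for $n<r-1$.

iii) Twisted Betti numbers are upper semicontinuous in $\theta$, and the nonresonant $\theta$ are dense. This gives the lower bound.

For the upper bound, return to general $Z$ and let $\psi_1,\dots,\psi_m\in\Hom(L,\F)$ be independent. The functionals $v\mapsto\psi_i(v)(0)$ determine all Taylor coefficients, so they are independent too. Choose $v_1,\dots,v_m\in L$ with $\det\big(\psi_i(v_j)(0)\big)\ne0$. Applying the $\psi_i$ shows that the $v_j$ are independent over $\C[z]$. So the vectors $\sum p_j(z)v_j$ with $\deg p_j\le n$ form a space of dimension $m\binom{n+M}{M}$. They only involve weights with $\sum|\lambda_j-\theta_j|\le n+{\rm const}$, and $L$ has $2^rn^M/M!+O(n^{M-1})$ such weights. Hence $m\le2^r$.

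Finally, let $\sigma$ be generic. Then every $L$ is nonresonant and $\chi(L)=2^r$. By (\ref{rec}) and Proposition 3, $E_\lambda$ is dual to the quotient of $\C[t]$ by the images of the commuting operators $t_j(Bt)_j-t_j\partial/\partial t_j+\lambda_j$. Their leading terms $t_j(Bt)_j$ have no common zero except the origin, because all $B_I$ are invertible. They are thus a regular sequence of $M$ quadrics, with a quotient of dimension $2^M$. Filtering the Koszul complex of the operators by degree gives $\dim E_\lambda=2^M$. \qed

For $r=M$, a product of one dimensional realizations has $m=0$ or $m=2^M$. Formula (\ref{chi}) gives other nonresonant values. One finds $m=2^M-2$ if exactly one principal minor of $B$ vanishes, and $m=2$, for every $M$, if all entries of $B$ equal $1$.

The resonances do occur. For $M=r=2$ and $Q=t_1t_2$ one has $\chi=0$, but for $\theta_1=\theta_2$ there is the eigenfunction ${}_1F_1(-\theta_1;1;z_1z_2)$.

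We do not obtain a closed formula at the resonances, and the following shows what such a formula would contain. By the last statement of Proposition 3, evaluation at $z=0$ gives $\Hom(L,\F)=(L/\Lambda L)^*$. For $r=M$, write $L=t^\theta\C[t^{\pm1}]$ with $a_j^*=t_j$, $a_j=\partial/\partial t_j$. Let $\Lambda$ be spanned by the linear forms vanishing on a subspace $Y\subseteq\C^M$ and the derivatives along $Y$. Then $L/\Lambda L$ is the top twisted cohomology of $Y\cap(\C^*)^M$, the complement of an arbitrary essential central hyperplane arrangement.

\section{Classification of the Krein representations}

A {\bf holomorphic Krein representation} is a submodule $V\subseteq\F$ with an invariant form $\la g,f\ra=(g,\eta f)$. Here $(\,,)$ is a Hilbert scalar product on $V$, with topology $\kappa$ and completion $\K$, and $\eta$ is a selfadjoint involution of $\K$. A {\bf Krein equivalence} is a module isomorphism preserving $\la\,,\ra$. A nonzero submodule is {\bf null} if $\la\,,\ra$ vanishes on it.

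\begin{Definition}
Such a representation is {\bf regular} if it satisfies Definition 1 and the orbits $U(s)f$ are weakly continuous in $\K$. The integral in (\ref{four}) then exists also as a weak integral $\hat f_k\in\K$. The representation is {\bf compatible} if $f_k=0\Leftrightarrow\hat f_k=0$, for all $f\in V$ and all $k$.
\end{Definition}

Compatibility is exactly what is needed in order to identify $f_k$ with $\hat f_k$. It is automatic if $\K$ injects continuously into $\F$. It is also automatic if the orbits are continuous in a complete locally convex topology on $V$ finer than $\tau$ and $\kappa$.

It does not follow from the other assumptions. Take $M=1$, $a=\partial$, $a^*=z$, $U(s)f(z)=f(e^{is}z)$ and
$$V=\C[z]\ \oplus\sum_{|\zeta|=1}\C[z]\,e^{\zeta z}.$$
Give each of the two summands the Bargmann scalar product, and declare them orthogonal. This is a regular representation of Bargmann type, with unitary $U(s)$ and no null subrepresentation. However, $\K$ consists of two copies of Fock space, while the statement of \cite[Theorem 1]{M2} allows only one. For $f=e^z-1$ we have $f_0=0$ and $\hat f_0\ne0$.

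\begin{Theorem}
Let $M<\infty$ and let $\sigma$ be any realization.

i) Let $\theta$ be real. Every nonzero submodule $W\subseteq\E_\theta$ with a nondegenerate invariant Hermitian form is a compatible regular holomorphic Krein representation. The module $\E_\theta$ is given by (\ref{int}), its weight spaces have dimension at most $2^M$, and the submodules and forms are given by Proposition 2.

ii) Conversely, let $V$ be a compatible regular holomorphic Krein representation. Then $\theta$ is real and the $U(s)$ preserve $\la\,,\ra$. The map $f_k\mapsto\hat f_k$ identifies $W(V)$ with a dense subspace of $\K$, on which the form is nondegenerate and invariant. Thus $V$ lies in the $\kappa$ completion of a representation of type i). The series $f=\sum f_k$ converges both in $\tau$ and in $\kappa$, and
$$\la g,f\ra=\sum_k\la g_k,f_k\ra .$$

iii) The representations of type i) without null submodules are, up to Krein equivalence, exactly the nonzero orthogonal sums $\bigoplus_SL_{\theta,S}\otimes\C^{n_S}$ with a definite form on each $\C^{n_S}$ and $n_S\le m(L_{\theta,S})$. The numbers $m(L_{\theta,S})$ are given by Proposition 4.

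iv) Let $W\ne0$ be any weight module, with weights in $\theta+\Z^M$, $\theta$ real, and with a nondegenerate invariant Hermitian form. It is Krein equivalent to a representation of type i), for some realization, iff
\begin{equation}\label{crit}
\dim\Hom(L_{\theta,S},W)\le2^r\qquad\mbox{for all }S\subseteq Z .
\end{equation}
In that case every generic realization can be used.
\end{Theorem}

\Pf i) By Proposition 4 and left exactness of $\Hom$, a weight module $Y$ of finite length satisfies
\begin{equation}\label{len}
\dim\Hom(Y,\F)\le2^r\,{\rm length}(Y).
\end{equation}
Since $E_\lambda=\Hom(P_\lambda,\F)$, we get $\dim E_\lambda\le2^M$. In each weight space of $W$ choose a basis with Gram matrix ${\rm diag}(\pm1)$, and declare the union of these bases orthonormal for $(\,,)$. Put $U(s)=e^{ik\cdot s}$ on $W_{\theta+k}$. All requirements hold, since every vector has finitely many components.

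ii) The linear maps $f\mapsto f_k$ and $f\mapsto\hat f_k$ have the same kernel. So $f_k\mapsto\hat f_k$ is well defined and injective on each weight space, and
$$\widehat{(N_jf)}_k=(\theta_j+k_j)\hat f_k .$$
Weakly continuous orbits are bounded, so $\|\hat f_k\|$ is bounded in $k$. Applying this to $N_j^nf$ shows that $\|\hat f_k\|$ decreases faster than any power of $|k|$. By uniqueness of Fourier coefficients,
\begin{equation}\label{exp}
U(s)f=\sum_ke^{ik\cdot s}\hat f_k ,
\end{equation}
with absolute convergence in $\K$. In particular the $\hat f_k$ span a dense subspace.

Let $A\in\A_H$ satisfy $\gamma^s(A)=e^{in\cdot s}A$. Insert (\ref{exp}) in $\la U(t)g,AU(s)f\ra=\la A^*U(t)g,U(s)f\ra$ and compare coefficients:
$$\la\hat g_l,\widehat{(Af)}_{k+n}\ra=\la\widehat{(A^*g)}_{l-n},\hat f_k\ra .$$
This is the invariance of the form induced on $W(V)$. For $A=N_j$ it becomes
$$(\theta_j-\bar\theta_j+k_j-l_j)\,\la\hat g_l,\hat f_k\ra=0 .$$
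Some product $\la\hat g_l,\hat f_k\ra$ is nonzero, so $\theta$ is real, and then components with $k\ne l$ are orthogonal. If $\hat f_k$ is orthogonal to all $\hat g_k$, it is orthogonal to $V$ and hence zero. So the induced form is nondegenerate and $W(V)\to\K$ is injective. The remaining assertions follow from (\ref{four}) and (\ref{exp}).

iii) The module $W$ has finite length, because the $W^S$ are finite dimensional. An irreducible submodule which is not null is nondegenerate, and it splits off orthogonally, weight by weight. So a module without null submodules is an orthogonal sum of irreducible ones.

By Proposition 2, an invariant form on $\bigoplus_SL_{\theta,S}\otimes\C^{n_S}$ is an arbitrary family of Hermitian forms on the $\C^{n_S}$. There is a null submodule iff one of them has a nonzero isotropic vector. Finally, the sum embeds in $\F$ iff $n_S\le m(L_{\theta,S})$ for all $S$.

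iv) Necessity follows from $m(L)\le2^r$. For sufficiency let $\sigma$ be generic, so that (\ref{len}) is an equality for $P_\lambda$. For a submodule $Y\subseteq P_\lambda$ consider
$$0\to\Hom(P_\lambda/Y,\F)\to\Hom(P_\lambda,\F)\to\Hom(Y,\F).$$
Applying (\ref{len}) to the outer terms shows that the last map is onto.

Now let $\psi:W'\to\F$ be a homomorphism on a submodule of $W$, and let $v\in W_\lambda$. Let $Y$ be the preimage of $W'$ under the map $P_\lambda\to W$, $1\mapsto v$. Extending $Y\to W'\to\F$ to $P_\lambda$ extends $\psi$ to $W'+\A_Hv$. By Zorn's lemma $\psi$ extends to $W$.

By (\ref{crit}) and $m(L)=2^r$, the sum of the irreducible submodules of $W$ embeds in $\F$. Extend this embedding to $W$. The extension is injective, because every nonzero submodule contains a nonzero quotient of some $P_\lambda$, hence an irreducible submodule. Transporting the form completes the proof. \qed

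For $M=1$, part iii) gives the cases of \cite{M2}, with $B=0$ the Bargmann case and $B\ne0$ the Schroedinger case. Admitting null submodules adds exactly two kinds of representations, both with $B\ne0$.

For $\theta\ne0$ one gets $L_\theta\otimes\C^2$ with a form of signature $(1,1)$ on $\C^2$.

For $\theta=0$, the maps $a:E_0\to E_{-1}$ and $a^*:E_{-1}\to E_0$ have rank one and zero products. On a submodule with a nondegenerate form their ranks are equal, by (\ref{corner}). Rank zero gives the Fock module, the anti-Fock module or their sum. Rank one gives all of $\E_0$. In that case choose $u\in E_0$ and $v\in E_{-1}$ with $au\ne0$, $a^*v\ne0$. The vectors $au$ and $a^*v$ are isotropic. Rescaling $v$, and then adding multiples of $a^*v$ to $u$ and of $au$ to $v$, we reach
$$\la u,a^*v\ra=\la au,v\ra=1,\qquad\la u,u\ra=\la v,v\ra=0 .$$
This is a single Krein equivalence class, and it is not completely reducible.

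\section{Krein completions consisting of entire functions}

We call a regular holomorphic Krein representation {\bf functional} if the inclusion $V\subseteq\F$ extends to a continuous injection $\K\to\F$, and the $U(s)$ are uniformly bounded in the norm of $\K$. Such a representation is compatible. We need a fact of linear algebra, in which $\Lambda^*=\{w^*:w\in\Lambda\}$.

\begin{Lemma}
If $\gamma^s\Lambda\cap\Lambda^*=0$ for all $s$, then one of the normal forms of $\sigma$ has $\|B\|<1$.
\end{Lemma}

\Pf Take a basis $\sum_j(X_{ji}a_j+Y_{ji}a_j^*)$, $i=1,\dots,M$, of $\Lambda$, and put $x={\rm diag}(e^{is_j})$. The commutator pairing between $\Lambda^*$ and $\gamma^s\Lambda$ has determinant
$$\Delta(x)=\det(Y^\dagger xY-X^\dagger x^{-1}X).$$
By hypothesis $\Delta$ has no zero on the torus. Let $n_j$ be its winding number in $x_j$. A flip in $j$ replaces $x_j$ by $-1/x_j$, and so reverses $n_j$. In a normal form we can take $Y=1$, $X=B$, and then
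$$p(x):=x_1\cdots x_M\,\Delta(x)=\det\begin{pmatrix}x&\bar B\\B&x\end{pmatrix}$$
has degree two in each variable. Hence $n_j\in\{-1,0,1\}$.

We show that $n_1\ne0$; the other indices are treated alike. Set $x_2=\dots=x_M=\zeta$, and write
$$B=\begin{pmatrix}b&v^T\\v&B_1\end{pmatrix},\qquad R=(\zeta^2-\bar B_1B_1)^{-1},\qquad d(\zeta)=\det(\zeta^2-\bar B_1B_1).$$
With the notation $\tilde h(\zeta)=\overline{h(\bar\zeta)}$, the Schur complement formula gives
$$p=d\,\big[(x_1-\zeta\,v^TR\bar v)^2-h\tilde h\big],\qquad h=b+v^TR\bar B_1v .$$
Since $\tilde d=d$, the discriminant of $p$ in $x_1$ is $4\alpha\tilde\alpha$, where $\alpha=dh$ is an even polynomial in $\zeta$.

Suppose that $n_1=0$. For $|\zeta|=1$, the polynomial $p(\cdot,\zeta)$ has exactly one zero $y(\zeta)$ in the unit disc, which is simple and depends continuously on $\zeta$. From $p(-x_1,-\zeta)=p(x_1,\zeta)$ we get $y(-\zeta)=-y(\zeta)$. So $\delta(\zeta)=\partial_{x_1}p(y(\zeta),\zeta)$ is continuous, nowhere zero and odd, and has odd winding number. But $\delta^2=4\alpha\tilde\alpha$, and $\alpha$, $\tilde\alpha$ have the same even number of zeros in the disc. So the winding number of $\delta$ is even, a contradiction.

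After suitable flips all $n_j$ equal $1$. Then $\Delta(\zeta,\dots,\zeta)$ has winding number $M$, so $\det(\zeta^2Y^\dagger Y-X^\dagger X)$ has $2M$ zeros in the open disc. Therefore $Y$ is invertible and $B=XY^{-1}$ has norm less than $1$. \qed

\begin{Theorem}
A realization $\sigma$ admits a functional representation iff there is a set $I$ such that $\Lambda\cap\Lambda_I=0$ and the corresponding normal form has $\|B\|<1$. In that case every functional representation has $\theta=0$, and $W(V)$ is the unique copy of $L_{0,I}$ in $\F$. In particular, two sided spectra, multiplicities and nonsplit extensions never occur in a functional representation.
\end{Theorem}

\Pf Let $\|B\|<1$. In the normal form, $L_{0,I}$ is spanned by the polynomials $H_\alpha=(z-B\partial)^\alpha1$. They are orthogonal for the invariant form, with $\la H_\alpha,H_\alpha\ra=\pm\alpha!$, and we put $(H_\alpha,H_\beta)=\alpha!\,\delta_{\alpha\beta}$. Their generating function is
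$$G_z(u)=\sum_\alpha H_\alpha(z)\,u^\alpha/\alpha!=e^{z\cdot u-Q(u)} .$$
Since $\|B\|<1$, it belongs to the Bargmann space in $u$, with norm locally bounded in $z$. Hence $\K$ maps continuously into $\F$. The closed span of the $G_z$ is invariant under the Weyl operators, so by irreducibility it is the whole Bargmann space. This means that $\K\to\F$ is injective, and the representation is functional.

Conversely, let $V$ be functional, and put $W=W(V)$. Averaging $(\,,)$ over the torus gives an equivalent scalar product for which, by Theorem 1, $\K$ is the Hilbert sum of the $W_{\theta+k}$. Define $K_w\in\K$ by $\la K_w,f\ra=f(w)$. Then
$$K^s(z,w):=(U(s)K_w)(z)=\sum_ke^{ik\cdot s}K_k(z,w),$$
where $K_k$ is the reproducing kernel of the finite dimensional space $W_{\theta+k}$ for the form $\la\,,\ra$. The map $w\mapsto K_w$ is antiholomorphic, hence norm continuous. So the series converges uniformly in $s$ and locally uniformly in $(z,w)$, and it may be differentiated in $z$ and $\bar w$. Moreover $K^s\ne0$ for every $s$, since $U(s)$ is invertible and $\K\to\F$ is injective.

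Invariance of the form gives
$$\sigma(a_j)_zK_{k+e_j}=\overline{\sigma(a_j^*)}_wK_k,\qquad\sigma(a_j^*)_zK_k=\overline{\sigma(a_j)}_wK_{k+e_j},$$
as one sees by pairing both sides with a weight vector. Summing over $k$, and using $k_jK_k=(N_j-\theta_j)_zK_k$, we obtain
\begin{equation}\label{ker}
\sigma(\gamma^su)_zK^s=\overline{\sigma(u^*)}_wK^s\quad(u\in\Phi),\qquad\partial_{s_j}K^s=i(N_j-\theta_j)_zK^s .
\end{equation}

If there were $u\ne0$ with $u^*\in\Lambda$ and $\gamma^su\in\Lambda$, the first equation would say that a nonzero linear function of $(z,\bar w)$ annihilates $K^s$. This is impossible. So Lemma 1 applies, and it provides a set $I$ with $\|B\|<1$.

The same fact shows that the map sending $u$ to the derivative parts of the two sides in the first equation is injective, hence bijective. Thus the system prescribes all logarithmic derivatives of $K^s$ in $(z,\bar w)$, and determines $K^s$ up to a factor. Consequently $K^s=c(s)K_L^s$, where $K^s_L$ is the kernel of the functional representation on $L_{0,I}$ constructed above. The second equation in (\ref{ker}) gives $c(s)=c(0)e^{-i\theta\cdot s}$, and periodicity forces $\theta=0$. Taking Fourier coefficients we find $K_k=c(0)K_{L,k}$ for all $k$, so $W=L_{0,I}$. \qed

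For $M=1$ the only excluded realizations are those with $|B|=1$. The Schroedinger type realizations with $|B|\ne1$ do have completions made of entire functions, the Fock ones being the spaces of \cite{EM}. This corrects the remark in \cite[Sect.~3]{M2} that only the Bargmann type can have this property.

\end{document}
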